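\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\neu}{\mathcal{N}}
\newcommand{\mba}{{\overline{M}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\tra}{\mathbf{tr}}
\newcommand{\xo}{{x_0}}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\supp}{supp}

\title[Neumann regular functions for every exponent]{Density of Neumann regular $\cc^{1,1}$ functions in Sobolev spaces of subanalytic manifolds for every exponent}
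\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $p\in[1,\infty)$, we determine the bounded subanalytic manifolds $M\subset\R^n$ on which Neumann regular functions are dense in $W^{1,p}(M)$. This was known for $p\le 2$ and for $p$ sufficiently large. The condition is a capacitary form of connectedness of the normal slices of $M$. Our approximations have a Lipschitz gradient on $\R^n$, and this cannot be improved to $\cc^2$. We also describe the closure of these functions when they are not dense. The exponents for which density fails form a finite union of intervals, which may have an irrational endpoint, and which lie in $(3,\infty)$ if $M$ is connected at its boundary points.
\end{abstract}

\maketitle

\section{Introduction}

The Sobolev spaces of a bounded subanalytic manifold $M\subset \R^n$ are well understood at both ends of the range of exponents. When $p\le 2$ \cite{lprime} and when $p$ is large \cite{trace}, the density of $\cc^\infty(\mba)$ in $W^{1,p}(M)$ depends only on the local connectedness of $M$ at its boundary. In between, the metric geometry of the singularities matters.

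In the study of boundary value problems one also wants the approximating functions to be \emph{Neumann regular}, that is, to have a gradient tangent to the smooth part $\Gamma$ of the boundary. Droniou \cite{droniou} obtained such approximations on smooth and on polyhedral domains. G.~Valette \cite{V} recently proved two theorems in the subanalytic setting. For $p\le2$, Neumann regular elements of $\cc^\infty(\mba)$ are dense exactly when $M$ is connected at almost every boundary point. For $p$ large, Neumann regular Lipschitz functions are dense exactly when $M$ is connected at every boundary point. He also showed that connectedness is not sufficient for intermediate values of $p$, and that ``Lipschitz'' cannot be replaced with ``$\cc^2$''. This leaves a gap in the exponent and a gap in the regularity. Our Theorem \ref{thm_main} closes both:

\begin{cor}\label{cor_intro}
Let $p\in[1,\infty)$. The Neumann regular elements of $\cc^{1,1}(\R^n)$ that are $\cc^\infty$ near $M\cup\Gamma$ are dense in $W^{1,p}(M)$ if and only if $M$ is $p$-normal.
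\end{cor}

To explain the condition, stratify the boundary, and cut $M$ with the normal space to the stratum at a boundary point $\xo$. A subanalytic subset of this slice is $p$-thick if its volume in $\bou(\xo,r)$ decays with an exponent smaller than $p$. We call $M$ \emph{$p$-normal} if no slice contains two $p$-thick subsets that form, near $\xo$, a condenser of finite $p$-capacity (Definition \ref{dfn_p}). It is enough to test finitely many condensers, and these do not depend on $p$ (Proposition \ref{pro_crit}).

For $p\le 3$ the condition involves only volumes and connected components. In particular, if $M$ is connected at its boundary points then density holds for all $p\in[1,3]$, with no assumption on the singularities (Corollary \ref{cor_3}). The bound $3$ is optimal by \cite[Example 3.2]{V}. In general, density fails on a finite union of intervals of exponents (Corollary \ref{cor_int}). Their left endpoints are rational, but there is a semialgebraic domain of $\R^4$ for which $\frac{7+\sqrt5}{2}$ is a right endpoint (Example \ref{exa_gold}). Theorem \ref{thm_main} also identifies the closure of the Neumann regular functions for all $M$ and $p$, and it allows a Dirichlet condition on part of the boundary. This extends the range of exponents in the $\cc^\infty$ result of \cite{V} (Corollary \ref{cor_smooth}).

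Concerning regularity, the closest earlier work is that of Drusvyatskiy and Larsson \cite{DL} (see also \cite{La}). They construct $\cc^1$ approximations whose gradient is tangent to a Whitney $(a)$ stratification, and smoother ones under a restrictive flatness hypothesis. They deduce the density of $\cc^1$ Neumann functions on domains where smooth functions are assumed to be dense. Like them, we correct a function stratum by stratum while keeping a bound on its gradient. We replace their retractions with Whitney extensions on a Lipschitz stratification, which gives $\cc^{1,1}$ functions on every subanalytic set (Theorem \ref{thm_c11}). In particular we obtain $\cc^{1,1}$ Neumann regular partitions of unity; the existence of $\cc^1$ ones was raised in \cite[Example 4.6]{V}.

The main new step on the Sobolev side is a decomposition of each slice into finitely many sectors. On each sector and for each $p$, either the vertex has zero capacity or a Hardy inequality holds. Several ideas around this step are borrowed. The induction along bi-Lipschitz trivial strata follows \cite{trace,lprime}. Computing integrability exponents by resolution of singularities is classical \cite{At}. The link between volume growth and the capacity of a point is known in spaces with doubling and Poincar\'e properties \cite{BBL}, which we do not assume. Finally, Definition \ref{dfn_p} is akin to the boundary property $P_1$ of quasiconformal theory \cite[\S17]{Vai}.

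\section{Notations and conventions}

We fix a bounded subanalytic $\cc^\infty$ submanifold $M$ of $\R^n$, of dimension $m\ge1$. The exponent $p$ always lies in $[1,\infty)$. Our terminology follows \cite{V}.

\begin{itemize}
\item $\bou(x,r)$ is the open ball, $d(x,A)$ the distance to $A$, and $\delta A:=\overline A\setminus A$.
\item $\pa M$ is the set of points of $\delta M$ near which each local component of $M$ is the interior of a Lipschitz manifold with boundary $\delta M$.
\item $\Gamma$ is the set of points where $\pa M$ is a $\cc^\infty$ manifold of dimension $m-1$. It is open in $\delta M$, and $\Sigma:=\delta M\setminus\Gamma$ is a compact subanalytic set of dimension at most $m-2$ \cite[Section 2]{V}.
\item $M$ is {\bf connected at} $x\in\delta M$ if $M\cap\bou(x,r)$ is connected for all small $r$, and {\bf normal} if this holds at all $x\in\delta M$.
\item $W^{1,p}(M)$ is the space of $u\in L^p(M)$ with $|\nabla u|\in L^p(M)$. Integrals on a $k$-dimensional manifold are taken with respect to the Hausdorff measure $\hn^k$.
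\item $\cc^\infty(\mba)$ consists of the restrictions of the smooth functions on $\R^n$, and $\cc^{1,1}(\R^n)$ of the $\cc^1$ functions whose gradient is bounded and Lipschitz.
\item $\pi_S$ is the closest point retraction onto a submanifold $S$, defined near $S$.
\item $f\lesssim g$ means $f\le cg$ for some constant $c$, and $f\sim g$ means $f\lesssim g\lesssim f$.
\item $\psi:\R\to[0,1]$ is a smooth function equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.
\item $T_\ep:\R\to\R$ is a smooth function with $T_\ep=0$ on $[-3\ep,3\ep]$, $0\le T_\ep'\le1$, and $T'_\ep=1$ outside $[-4\ep,4\ep]$. Thus $|T_\ep(t)-t|\le4\ep$.
\end{itemize}

\subsection{Subanalytic sets}
``Definable'' means globally subanalytic; see \cite{BM,YC} for the basic properties of these sets. If $(E_t)$ is a definable family of sets of dimension at most $k$, the Cauchy--Crofton formula gives, uniformly in $t$, $x$ and $r$,
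\begin{equation}\label{eq_crofton}
\hn^k(E_t\cap\bou(x,r))\lesssim r^k.
\end{equation}
By a theorem of Kurdyka \cite{Ku}, every bounded definable set has a finite partition into {\bf quasiconvex} definable sets $Y$. This means that any $a,b\in Y$ are joined in $Y$ by an arc of length $\lesssim|a-b|$.

Consider a finite partition of a compact definable set $X$ into connected definable $\cc^\infty$ manifolds, called strata. Let $X^j$ be the union of the strata of dimension at most $j$. For $x\in X$, let $P_x$ be the orthogonal projection onto the tangent space at $x$ to the stratum of $x$, and let $P_x^\perp:=\mathrm{Id}-P_x$. A vector field $v$ on a subset of $X$ is {\bf stratified} if $P_x^\perp v(x)=0$ for all $x$ in this subset.

We use the {\bf Lipschitz stratifications} of Mostowski \cite{Mo}. Parusi\'nski \cite[Theorem 1.4]{Pa94} proved that $X$ has such a stratification, for which finitely many given compact definable subsets are unions of strata. The sets $X^j$ are closed, $X^j\setminus X^{j-1}$ is a manifold, and the following two properties hold (see \cite[Section 1]{Pa94} and \cite[Proposition 1.5]{Pa88}).
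\begin{enumerate}
\item[(L1)] $\|P_a-P_b\|\, d(a,X^{j-1})\lesssim|a-b|$ for $a,b\in X^j\setminus X^{j-1}$, with the convention $d(a,\emptyset)=1$.
\item[(L2)] Every Lipschitz stratified vector field on $X^j$ extends to a Lipschitz stratified vector field on $X$.
\end{enumerate}

\subsection{Slices}\label{sect_slices}
Fix a closed definable set $Z\subset\delta M$, possibly empty, and a Lipschitz stratification of $X=\mba$ for which $\delta M$ and $Z$ are unions of strata. Let $\xo\in\delta M$ lie in a stratum $S$ of dimension $k$, and let $D$ be a small open ball centered at $\xo$ in $\xo+(T_\xo S)^\perp$. We call $N_\xo:=M\cap D$ the {\bf slice} of $M$ at $\xo$.

We recall the standard trivialization along $S$. Let $y=(y_1,\dots,y_k)$ be the composite of $\pi_S$ with a chart of $S$ centered at $\xo$. Cut off the coordinate fields of this chart, extend them by $0$ to $X^k$, then to $X$ by (L2), and then to Lipschitz fields $v_1,\dots,v_k$ on $\R^n$. The matrix $(Dy_i(v_l))$ is Lipschitz and invertible near $\xo$, so we may assume that it is the identity there. The local flows of the $v_l$ are bi-Lipschitz and preserve the strata. Composing them, we get a ball $B\subset\R^k$ centered at $0$ and a bi-Lipschitz homeomorphism $\Lambda$ of $D\times B$ onto a neighborhood of $\xo$ such that
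\begin{equation}\label{eq_triv}
\begin{gathered}
\Lambda^{-1}(M)=N_\xo\times B,\qquad \Lambda^{-1}(X^k)=\{\xo\}\times B,\\
\Lambda^{-1}(Z)=(Z\cap D)\times B.
\end{gathered}
\end{equation}
If $\xo\notin Z$, we choose $D$ disjoint from $Z$.

Since the $v_l$ are tangent to $M$, the slice is a definable manifold of dimension $m-k$. Its germ at $\xo$ is connected if and only if $M$ is connected at $\xo$. As $\Lambda$ sends each $D\times\{y\}$ into a fiber of $\pi_S$, the germs of the slices at two points of the same stratum are bi-Lipschitz homeomorphic.

\section{Density of smooth functions}

Let $N$ be a bounded definable $\cc^\infty$ manifold of dimension $d\ge1$ and let $\xo\in\delta N$. For a measurable set $E\subset N$, put
$$\nu(E):=\sup\Big\{q\ge0:\int_E|x-\xo|^{-q}<\infty\Big\}.$$
Equivalently, $\nu(E)$ is the supremum of the $q$ such that $\hn^d(E\cap\bou(\xo,r))\lesssim r^q$. We have $\nu(E\cup F)=\min(\nu(E),\nu(F))$, and $\nu(E)\ge d$ by \eqref{eq_crofton}.

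\begin{dfn}\label{dfn_p}
If $d\ge2$, a set $E\subset N$ is {\bf $p$-thick} when $\nu(E)<p$. If $d=1$, a definable set $E\subset N$ is {\bf $p$-thick} when $\xo\in\overline E$ (this is the same condition unless $p=1$).

Two subsets $E$ and $F$ are {\bf $p$-separated} if some $u\in W^{1,p}(N)$ satisfies, in a neighborhood of $\xo$, $u=0$ a.e.\ on $E$ and $u=1$ a.e.\ on $F$. We say that $N$ is {\bf $p$-connected} at $\xo$ if no two $p$-thick definable subsets are $p$-separated, and that $M$ is {\bf $p$-normal} if $N_\xo$ is $p$-connected at $\xo$ for every $\xo\in\delta M$.
\end{dfn}

These notions depend only on germs at $\xo$. The next theorem shows in particular that $p$-normality does not depend on the stratification.

\begin{thm}\label{thm_smooth}
For every $p\in[1,\infty)$, the space $\cc^\infty(\mba)$ is dense in $W^{1,p}(M)$ if and only if $M$ is $p$-normal.
\end{thm}

We first study a single slice, and then use \eqref{eq_triv} to describe the closure of $\cc^\infty(\mba)$.

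\subsection{Sectors}
Let $N$ be as above, with $\xo=0$, and assume for now that $d\ge2$. We write $Q:=(0,1)^d$ and $\frac{dt}{t}:=\frac{dt_1}{t_1}\cdots\frac{dt_d}{t_d}$.

\begin{lem}\label{lem_sectors}
There are finitely many mappings $\phi$, analytic near $\overline Q$, such that the sets $\phi(Q)$ lie in $N$ and cover it up to a null set, and such that each $\phi$ satisfies on $Q$
\begin{equation}\label{eq_mono}
t_1\cdots t_d\,\jac\phi(t)\sim t^a,\qquad|\phi(t)|\sim t^b,\qquad|t_i\pa_i\phi(t)|\lesssim t^b\quad(i\le d),
\end{equation}
for some integer multi-indices $a,b$ with $a_i\ge1$ and $b_i\ge0$.
\end{lem}

\begin{proof}
By the uniformization theorem \cite[Theorem 0.1]{BM}, $\overline N$ is the image of a compact analytic manifold of dimension $d$ under an analytic mapping. Apply the rectilinearization theorem \cite[Theorem 0.2]{BM} to the preimage of $\delta N$. We get finitely many analytic mappings $g:\R^d\to\overline N$ and compact sets $K_g$ such that the $g(K_g)$ cover $\overline N$ and each $g^{-1}(\delta N)$ is a union of quadrants (sets defined by sign conditions on the coordinates $s_1,\dots,s_d$). We discard the $g$ whose rank is everywhere less than $d$, since their images are null. For the others, $g^{-1}(\delta N)$ has empty interior because $\dim\delta N<d$, so it lies in $\{s_1\cdots s_d=0\}$.

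Let $F$ be the product of $s_1\cdots s_d$, $\det({}^tDg\,Dg)$, $|g|^2$, and those components of $g$ that are not identically zero. By Hironaka's theorem, in the form of \cite[Theorem 1.10 and the sentence following it]{BM97}, there is a proper analytic mapping $\sigma$ of a $d$-dimensional manifold onto a neighborhood of $K_g$ such that $(F\circ\sigma)\det D\sigma$ is locally a monomial times a unit. The same is then true of each factor. Cover $\sigma^{-1}(K_g)$ by finitely many coordinate cubes $[-1,1]^d$ on which this holds, split each of them into $2^d$ copies of $\overline Q$, and let $\phi:=g\circ\sigma$ on each copy.

As $F\circ\sigma$ has no zero on $Q$, we have $\phi(Q)\subset N$. The first two estimates follow from the monomial forms. Each nonzero component $\phi_l$ of $\phi$ is a monomial times a unit, so $|t_i\pa_i\phi_l|\lesssim|\phi_l|\le|\phi|$.
\end{proof}

We call the open sets $C:=\phi(Q)$ the {\bf sectors} of $N$. Since $\phi:Q\to C$ is a definable local diffeomorphism, the cardinality of its fibers is bounded. Hence, for $f\ge0$ measurable,
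\begin{equation}\label{eq_area}
\int_Cf\sim\int_Qf(\phi(t))\,t^a\,\frac{dt}t,\qquad\text{and so}\qquad\nu(C)=\min_i\frac{a_i}{b_i}\in\mathbb Q\cup\{\infty\}.
\end{equation}
If $\nu(C)<\infty$, we order the coordinates so that $\nu(C)=a_1/b_1$, and we define the {\bf core} of $C$ as
$$C^*:=\phi\big((0,1)\times J\big),\qquad J:=(\tfrac13,\tfrac23)^{d-1}.$$
The same computation gives $\nu(C^*)=\nu(C)$. Sectors and cores do not depend on $p$.

\begin{lem}\label{lem_hardy}
Let $C$ be a $p$-thick sector and $u\in W^{1,p}(N)$. There is a unique number $\ell_C(u)$ such that $(u-\ell_C(u))/|x|\in L^p(C)$, and
\begin{equation}\label{eq_hardy}
\int_C\frac{|u-\ell_C(u)|^p}{|x|^p}\lesssim\int_C|\nabla u|^p,
\end{equation}
with a constant independent of $u$. Moreover, $u(x)\to\ell_C(u)$ as $x\to0$ in $C^*$.
\end{lem}

\begin{proof}
Note that $p>\nu(C)\ge d$, so $u$ is continuous. Uniqueness holds because $|x|^{-p}$ is not integrable on $C$. Put $v:=u\circ\phi$ and $\gamma:=a-pb$, so that $\gamma_1<0$. By \eqref{eq_mono} and \eqref{eq_area},
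\begin{equation}\label{eq_energy}
\sum_{i=1}^d\int_Q|t_i\pa_iv|^p\,t^\gamma\,\frac{dt}t\lesssim\int_C|\nabla u|^p.
\end{equation}
Write $t=(t_1,t')$. As $\gamma_1<0$, H\"older's inequality shows that $\pa_1v(\cdot,t')$ is integrable for almost every $t'$. Thus $v(\cdot,t')$ has a limit $\ell(t')$ at $0$. The one-variable Hardy inequality, integrated in $t'$, gives
\begin{equation}\label{eq_h1}
\int_Q|v(t)-\ell(t')|^p\,t^\gamma\,\frac{dt}t\le\Big(\frac p{|\gamma_1|}\Big)^p\int_Q|t_1\pa_1v|^p\,t^\gamma\,\frac{dt}t.
\end{equation}

We claim that $\ell$ is constant. If $J'$ is a relatively compact open cube in $(0,1)^{d-1}$, then by \eqref{eq_energy} and \eqref{eq_h1}
$$\int_0^1\Big(\|v(t_1,\cdot)-\ell\|^p_{L^p(J')}+\|\nabla_{t'}v(t_1,\cdot)\|^p_{L^p(J')}\Big)\,t_1^{\gamma_1-1}\,dt_1<\infty.$$
Since $t_1^{\gamma_1-1}$ is not integrable at $0$, both norms tend to zero along some sequence of values of $t_1$. Hence $\nabla\ell=0$ on $J'$ as a distribution, which proves the claim. Now \eqref{eq_hardy} follows from \eqref{eq_area}, \eqref{eq_energy} and \eqref{eq_h1}.

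Finally, as $t_1^{\gamma_1}\ge1$, the function $v-\ell$, written in the variables $(\log t_1,t')$, belongs to $W^{1,p}((-\infty,0)\times J)$. Morrey's inequality on the boxes $(s-1,s)\times J$ shows that it tends to $0$ as $t_1\to0$, uniformly in $t'\in J$. This gives the last statement, since $|\phi(t)|\sim t_1^{b_1}$ on $(0,1)\times J$.
\end{proof}

When $d=1$, we shrink $N$ so that it is a finite union of disjoint arcs, on each of which $x\mapsto|x|$ is a bi-Lipschitz homeomorphism onto an interval $(0,r)$. These arcs are then the sectors. They are all $p$-thick, and we set $C^*:=C$ and $\ell_C(u):=\lim_{C\ni x\to0}u(x)$.

For every $d\ge1$ and every $p$-thick sector $C$, the linear form $\ell_C$ is continuous on $W^{1,p}(N)$. If $\theta:\overline N\to\R$ and $T:\R\to\R$ are Lipschitz, then
\begin{equation}\label{eq_rules}
\ell_C(1)=1,\qquad\ell_C(\theta u)=\theta(0)\ell_C(u),\qquad\ell_C(T\circ u)=T(\ell_C(u)).
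\end{equation}
These facts are clear for $d=1$. For $d\ge2$ they follow from \eqref{eq_hardy} and from uniqueness.

\begin{pro}\label{pro_crit}
The following are equivalent:
\begin{enumerate}[(i)]
\item $N$ is $p$-connected at $0$.
\item No two cores of $p$-thick sectors are $p$-separated.
\item The forms $\ell_C$ of all the $p$-thick sectors coincide.
\end{enumerate}
These conditions are invariant under bi-Lipschitz homeomorphisms of germs.
\end{pro}

\begin{proof}
For $d=1$, each condition says that there is only one arc. Let $d\ge2$. The core of a $p$-thick sector is definable and $p$-thick, so (i) implies (ii). If (iii) fails, then by \eqref{eq_rules} some $u$ satisfies $\ell_C(u)=-1$ and $\ell_{C'}(u)=2$. By Lemma \ref{lem_hardy}, $\max(0,\min(1,u))$ separates the two cores. Thus (ii) implies (iii).

Assume (iii) and let $E$ be a measurable $p$-thick set. Then $\nu(E\cap C)<p$ for some sector $C$. This sector is $p$-thick, and $|x|^{-p}$ is not integrable on $E\cap C$. So if $u$ is a.e.\ equal to a constant on $E$ near $0$, this constant is $\ell_C(u)$. Therefore no two measurable $p$-thick sets are $p$-separated. This last property implies (i) and is bi-Lipschitz invariant.
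\end{proof}

\begin{lem}\label{lem_cut}
Let $B$ be a ball in $\R^k$, $k\ge0$. There are Lipschitz functions $\eta_j$ on $\R^n$, equal to $1$ near $0$, with the following property. If $w\in W^{1,p}(N\times B)$ is bounded, and if $\ell_C(w(\cdot,y))=0$ for every $p$-thick sector $C$ and almost every $y$, then $\eta_j(x)w(x,y)\to0$ in $W^{1,p}(N\times B)$.
\end{lem}

\begin{proof}
The $\eta_j$ will take values in $[0,1]$ and their supports will shrink to $\{0\}$. By dominated convergence, it then suffices to show that $w\nabla\eta_j\to0$ in $L^p(C\times B)$ for each sector $C$.

If $d=1$, take $\eta_j(x):=\psi(j|x|)$ and use the inequality $j^p\int_0^{1/j}|f|^p\le\int_0^{1/j}|f'|^p$, valid when $f(0)=0$.

If $d\ge2$, take $\eta_j(x):=\max\big(0,\min(1,\frac1j\log\frac1{|x|}-1)\big)$. Its gradient is supported in $A_j:=\{e^{-2j}\le|x|\le e^{-j}\}$ and is bounded by $\frac1{j|x|}$. On a $p$-thick sector, \eqref{eq_hardy} gives $\|w\nabla\eta_j\|_{L^p(C\times B)}\lesssim\frac1j$. Suppose now that $p\le\nu(C)$. As $w$ is bounded, we need only check that
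$$I_j:=\int_{C\cap A_j}|x|^{-p}=o(j^p).$$
By \eqref{eq_crofton}, $I_j$ is bounded if $p<d$, and $I_j\lesssim j$ if $p=d$, which suffices since $d\ge2$. Let $p>d$. All the $\gamma_i=a_i-pb_i$ are nonnegative, and $I_j\sim\int_{\phi^{-1}(A_j)}t^\gamma\frac{dt}t$. If $\gamma_i=0$ then $b_i\ge1$, so $t_i\ge t^b\gtrsim e^{-2j}$ on $\phi^{-1}(A_j)$. Each variable thus contributes a factor $O(j)$ at most, and $I_j\lesssim j^d=o(j^p)$.
\end{proof}

\subsection{Traces on the strata}
For every $\xo\in\delta M$, fix a trivialization $\Lambda$ as in \eqref{eq_triv} and a family of sectors of $N_\xo$. Each $p$-thick sector $C$ defines a continuous operator
$$\tra_C:W^{1,p}(M)\to L^p(B),\qquad\tra_Cu(y):=\ell_C\big(u\circ\Lambda(\cdot,y)\big).$$
We say that $u$ is {\bf $Z$-admissible at $\xo$} if the functions $\tra_Cu$, where $C$ runs over the $p$-thick sectors of $N_\xo$, coincide a.e.\ near $y=0$, and moreover vanish a.e.\ near $y=0$ in the case $\xo\in Z$. The condition is empty if no sector is $p$-thick.

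Let $H_Z$ be the closure in $W^{1,p}(M)$ of the space of smooth functions on $\R^n$ that vanish near $Z$. It is stable under multiplication by Lipschitz functions, because it contains every Lipschitz function $f$ on $\mba$ that vanishes on $Z$. To see this, extend $f$ to a compactly supported Lipschitz function on $\R^n$. Then $T_\ep\circ f$ vanishes near $Z$ and tends to $f$ in $W^{1,p}(M)$. The mollifications of $T_\ep\circ f$ converge uniformly and have bounded gradients, so they converge weakly in $W^{1,p+1}(M)$. Mazur's lemma then gives $T_\ep\circ f\in H_Z$.

\begin{thm}\label{thm_closure}
A function $u\in W^{1,p}(M)$ belongs to $H_Z$ if and only if it is $Z$-admissible at every point of $\delta M$.
\end{thm}

\begin{proof}
If $u$ is smooth on $\R^n$, then $\tra_Cu(y)=u(\Lambda(\xo,y))$ by \eqref{eq_rules}. As $\tra_C$ is continuous, the condition is necessary.

Conversely, let $u$ be $Z$-admissible everywhere. By \eqref{eq_rules} its truncations are too, so we may assume that $u$ is bounded. We prove the following statement by downward induction on $k\le m$.

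\smallskip
$\mathbf{(A_k)}$ If $\theta$ is Lipschitz on $\mba$ and vanishes near $\delta M\cap X^{k-1}$, then $\theta u\in H_Z$.
\smallskip

The theorem is $\mathbf{(A_0)}$ with $\theta=1$. In $\mathbf{(A_m)}$, the function $\theta u$ has compact support in $M$, so it is a limit of elements of $\cc_0^\infty(M)$.

Assume $\mathbf{(A_{k+1})}$. By a partition of unity, we may suppose that $\theta$ is supported in an arbitrarily small neighborhood of a point $\xo\notin\delta M\cap X^{k-1}$. If $\xo\notin\delta M\cap X^k$, then $\mathbf{(A_{k+1})}$ applies. Otherwise $\xo$ lies in a $k$-dimensional stratum of $\delta M$. We then use $\Lambda$ to regard $w:=\theta u$ as a function on $N_\xo\times B$ that vanishes outside a compact subset of $D\times B$. If the support of $\theta$ is small enough, \eqref{eq_rules} shows that all the $\tra_Cw$ are equal to one function $g\in L^p(B)$, and that $g=0$ if $\xo\in Z$. If no sector is $p$-thick, we put $g:=0$.

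Let $w_\tau$ and $g_\tau$ be the mollifications of $w$ and $g$ in the variable $y$, at a small scale $\tau$ (we do nothing if $k=0$). Then $\tra_Cw_\tau=g_\tau$. Take $\chi\in\cc_0^\infty(D)$ with $\chi(\xo)=1$ and set $f(x,y):=\chi(x)g_\tau(y)$. This function is Lipschitz and vanishes on $Z$, so $f$ and $(1-\eta_j)f$ belong to $H_Z$, where $\eta_j$ is given by Lemma \ref{lem_cut}.

By $\mathbf{(A_{k+1})}$, we have $(1-\eta_j)w\in H_Z$. Hence this function is a limit of Lipschitz functions that vanish on $Z$ and are supported in a fixed compact subset of $D\times B$. By \eqref{eq_triv}, their mollifications in $y$ are again Lipschitz and vanish on $Z$. As $\eta_j$ does not depend on $y$, we get $(1-\eta_j)w_\tau\in H_Z$.

The function $w_\tau-f$ is bounded and all its traces $\tra_C$ are zero. By Lemma \ref{lem_cut}, it is the limit of $(1-\eta_j)(w_\tau-f)\in H_Z$. Thus $w_\tau\in H_Z$, and letting $\tau\to0$ we obtain $w\in H_Z$.
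\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Take $Z=\emptyset$. If $M$ is $p$-normal, every $u\in W^{1,p}(M)$ is admissible by Proposition \ref{pro_crit}, and Theorem \ref{thm_closure} applies. Otherwise there are $\xo$, two $p$-thick sectors $C$ and $C'$, and $v\in W^{1,p}(N_\xo)$ with $\ell_C(v)\ne\ell_{C'}(v)$. Let $\chi\in\cc_0^\infty(D\times B)$ be $1$ near $(\xo,0)$. Then $\chi(x,y)v(x)$ defines an element of $W^{1,p}(M)$ that is not admissible at $\xo$.
\end{proof}

\begin{rem}\label{rem_local}
The last function can be supported as close to $\xo$ as we wish. Therefore, if $M$ is near $\xo$ the interior of a Lipschitz manifold with boundary, the classical density theorem shows that $N_\xo$ is $p$-connected for all $p$.
\end{rem}

\section{Density of Neumann regular functions}

As in \cite{V}, a function is {\bf Neumann regular} if it is $\cc^\infty$ near $\Gamma$ and its gradient at each $x\in\Gamma$ belongs to $T_x\Gamma$. We set
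$$\neu_Z:=\{u\in\cc^{1,1}(\R^n)\cap\cc^\infty(\R^n\setminus\Sigma):u\text{ is Neumann regular, }u=0\text{ near }Z\}$$
and $\neu:=\neu_\emptyset$. Our main result, which implies Corollary \ref{cor_intro}, is the following.

\begin{thm}\label{thm_main}
Let $p\in[1,\infty)$ and let $Z$ be a closed definable subset of $\delta M$. The closure of $\neu_Z$ in $W^{1,p}(M)$ is $H_Z$, that is, the space of functions that are $Z$-admissible at every point of $\delta M$. In particular, the following are equivalent:
\begin{enumerate}[(i)]
\item $\neu$ is dense in $W^{1,p}(M)$.
\item The Lipschitz functions on $\mba$ are dense in $W^{1,p}(M)$.
\item $M$ is $p$-normal.
\end{enumerate}
\end{thm}

\subsection{Stratified Lipschitz gradients}
The proof has two steps. We first construct $\cc^{1,1}$ functions whose gradient is stratified, and then smooth them away from $\Sigma$. In the first step, $X$ is any compact definable subset of $\R^n$, endowed with a Lipschitz stratification.

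\begin{thm}\label{thm_c11}
There is a constant $K$ such that for all $f\in\cc_0^\infty(\R^n)$ and $\ep>0$ one can find $g\in\cc^{1,1}(\R^n)$ whose gradient is stratified on $X$ and which satisfies
$$|g-f|\le\ep,\qquad\sup|\nabla g|\le K\sup|\nabla f|,\qquad g=f\ \text{ on }\{d(\cdot,X)>\ep\}.$$
\end{thm}

We need the following form of the basic property of Lipschitz stratifications (compare \cite{Pa88}).

\begin{lem}\label{lem_normal}
If $v$ is a Lipschitz vector field on $X$ that is stratified on $X^{j-1}$, then $x\mapsto P_x^\perp v(x)$ is Lipschitz on $X^j$.
\end{lem}

\begin{proof}
By (L2), we can subtract from $v$ a Lipschitz stratified field that agrees with it on $X^{j-1}$. We may therefore assume that $|v(x)|\lesssim d(x,X^{j-1})$. For $a,b\in X^j\setminus X^{j-1}$, (L1) gives
$$|P_a^\perp v(a)-P_b^\perp v(b)|\le\|P_a-P_b\|\,|v(a)|+|v(a)-v(b)|\lesssim|a-b|.$$
The same estimate holds if $a\in X^{j-1}$, since then $v(a)=0$.
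\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_c11}]
We may assume that $f\ne0$. Partition each stratum into finitely many quasiconvex sets. List all these sets as $Y_1,\dots,Y_s$, in such a way that the dimension of the stratum containing $Y_i$ is nondecreasing in $i$. Put $F_i:=Y_1\cup\dots\cup Y_i$ and $F_0:=\emptyset$. Starting from $g_0:=f$, we construct functions $g_i\in\cc^{1,1}(\R^n)$ whose gradient is stratified on $F_i$.

Suppose that $g_{i-1}$ is given, and let $j$ be the dimension of the stratum containing $Y_i$. Then $X^{j-1}\subset F_{i-1}$ and $\overline{F_i}\subset X^j$. By Lemma \ref{lem_normal}, the field
$$\xi(x):=P_x^\perp\nabla g_{i-1}(x)$$
is Lipschitz on $X^j$. It vanishes on $F_{i-1}$. We claim that
\begin{equation}\label{eq_whitney}
|\xi(b)\cdot(a-b)|\lesssim|a-b|^2\qquad\text{for }a,b\in F_i.
\end{equation}
If $a$ or $b$ lies in $F_{i-1}$, this holds because $|\xi(b)|\lesssim|a-b|$. Otherwise, join $b$ to $a$ by an arc $\alpha:[0,l]\to Y_i$ parametrized by length, with $l\lesssim|a-b|$. This arc stays in one stratum, so $\xi(\alpha(t))\cdot\alpha'(t)=0$ almost everywhere. Hence
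$$|\xi(b)\cdot(a-b)|=\Big|\int_0^l\big(\xi(b)-\xi(\alpha(t))\big)\cdot\alpha'(t)\,dt\Big|\lesssim l^2,$$
which proves \eqref{eq_whitney}.

By continuity, \eqref{eq_whitney} holds on $\overline{F_i}$. Together with the Lipschitz property of $\xi$, this is the hypothesis of the Whitney--Glaeser extension theorem \cite{Gl} for the jet $(0,\xi)$. So there is a $\cc^1$ function $W$ on $\R^n$, with Lipschitz gradient, such that $W=0$ and $\nabla W=\xi$ on $\overline{F_i}$.

Let $G>0$ be a bound for $|\nabla g_{i-1}|$. For $r\in(0,\ep)$ small, we have $|\nabla W|\le2G$ and $|W|\le2Gr\le\ep/s$ on the $r$-neighborhood of $F_i$. Take a smooth function $\chi:\R^n\to[0,1]$ supported in this neighborhood and equal to $1$ near $\overline{F_i}$, with $|\nabla\chi|\le c/r$, where $c$ depends only on $n$. Set $g_i:=g_{i-1}-\chi W$. Then $\nabla g_i(x)=P_x\nabla g_{i-1}(x)$ on $F_i$, and
$$|g_i-g_{i-1}|\le\ep/s,\qquad|\nabla g_i|\le(2c+3)G.$$
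The function $g:=g_s$ has the required properties, with $K=(2c+3)^s$.
\end{proof}

The smoothing step needs some care, because the curvature of $\Gamma$ may be unbounded.

\begin{lem}\label{lem_smoothing}
Let $g\in\cc^{1,1}(\R^n)$ satisfy $\nabla g(x)\in T_x\Gamma$ for all $x\in\Gamma$. For every $\ep>0$ there is $h\in\neu$ such that $|h-g|+|\nabla h-\nabla g|\le\ep$.
\end{lem}

\begin{proof}
Let $L>0$ be a Lipschitz constant for $\nabla g$, and let $O:=\R^n\setminus\Sigma$. Note that $\Gamma$ is a closed submanifold of $O$. The letter $c$ denotes constants that depend only on $n$.

\smallskip
\noindent{\bf Claim.} Every $a\in O$ has a neighborhood on which $g$ is the $\cc^1$ limit of smooth Neumann regular functions whose Hessians are bounded by $cL$.
\smallskip

If $a\notin\Gamma$, we mollify $g$. If $a\in\Gamma$, consider the smooth Neumann regular function $f(x):=\nabla g(a)\cdot\pi_\Gamma(x)$. At $x\in\Gamma$, its gradient is the projection of $\nabla g(a)$ onto $T_x\Gamma$. Thus $\nabla f(a)=\nabla g(a)$ and, for $x\in\Gamma$,
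$$|\nabla f(x)-\nabla f(a)|=d(\nabla g(a),T_x\Gamma)\le|\nabla g(a)-\nabla g(x)|\le L|x-a|.$$
The Hessian $A$ of $f$ at $a$ therefore satisfies $|A\tau|\le L|\tau|$ for $\tau\in T_a\Gamma$. As a bilinear form, it vanishes on $(T_a\Gamma)^\perp$, because $f$ is constant on the fibers of $\pi_\Gamma$. Since $A$ is symmetric, $\|A\|\le2L$. Replacing $g$ with $g-f$, we may assume that $\nabla g(a)=0$ and that $\nabla g$ is $4L$-Lipschitz near $a$.

Let $\Phi(s,t):=\beta(s)+\sum t_i\mathbf n_i(s)$, where $\beta$ is a parametrization of $\Gamma$ with $\beta(0)=a$ and $D_0\beta$ isometric, and $(\mathbf n_i)$ is an orthonormal frame of the normal bundle. Put $G:=g\circ\Phi$. As $D_0\Phi$ is an isometry and $\nabla g(a)=0$, the gradient of $G$ is $cL$-Lipschitz on a small ball. Also, $\pa_tG(s,0)=0$. Hence $R(s,t):=G(s,t)-G(s,0)$ satisfies $|\nabla R|\le cL|t|$ and $|R|\le cL|t|^2$. It follows that the functions
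$$G_r(s,t):=G(s,t)-\psi(|t|/r)R(s,t)$$
have $cL$-Lipschitz gradients and tend to $G$ in $\cc^1$ as $r\to0$. They do not depend on $t$ for $|t|<r/2$. Their mollifications $\tilde G_r$ at scale $r/4$ therefore do not depend on $t$ near $t=0$, and $\tilde G_r\circ\Phi^{-1}$ is Neumann regular. Its Hessian is bounded by $cL+c|\nabla\tilde G_r|\,|D^2\Phi^{-1}|$. Since $\nabla G(0)=0$, the last term is at most $L$ on a fixed neighborhood of $a$, for all small $r$. This proves the claim.

\smallskip
Every point of $O$ has smooth Neumann regular bump functions with arbitrarily small support: at a point of $\Gamma$, take $\psi(|s|/r)\psi(|t|/r)$ in the above coordinates. Normalizing a locally finite family of them, we get a smooth Neumann regular partition of unity $(\chi_i)_{i\ge1}$ on $O$, each $\chi_i$ having compact support in a neighborhood given by the claim. On this neighborhood, choose an approximation $g_i$ as in the claim, so close to $g$ that
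$$\|\chi_i\|_{\cc^2}\,\|g_i-g\|_{\cc^1}\le2^{-i}\ep'\min\big(1,d(\supp\chi_i,\Sigma)^2\big).$$
Set $h:=\sum\chi_ig_i$ on $O$ and $h:=g$ on $\Sigma$. Then $h$ is smooth on $O$ and Neumann regular. On $O$, the difference $e:=h-g=\sum\chi_i(g_i-g)$ satisfies
$$|e|+|\nabla e|\le c\ep'\min(1,d(\cdot,\Sigma)^2)\qquad\text{and}\qquad|D^2e|\le c(L+\ep')\ \text{ a.e.}$$
So $e$ is $\cc^1$ on $\R^n$, with $\nabla e=0$ on $\Sigma$. To bound $|\nabla e(x)-\nabla e(x')|$ by a multiple of $|x-x'|$, use the first estimate if the segment $[x,x']$ meets $\Sigma$, and the second one otherwise. Thus $h\in\neu$, and it remains to take $\ep'$ small.
\end{proof}

Apply Theorem \ref{thm_c11} to $X=\delta M$. As $\Gamma$ is open in $\delta M$, a stratified vector field is tangent to $\Gamma$, so Lemma \ref{lem_smoothing} applies to the resulting function. For $f\in\cc_0^\infty(\R^n)$ we obtain functions $h_\ep\in\neu$, $0<\ep<1$, such that
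\begin{equation}\label{eq_he}
|h_\ep-f|\le2\ep,\qquad|\nabla h_\ep|\lesssim1,\qquad\nabla h_\ep\to\nabla f\ \text{ pointwise on }M.
\end{equation}
The function $T_\ep\circ h_\ep$ also belongs to $\neu$, and it vanishes wherever $|f|<\ep$.

\begin{pro}\label{pro_unity}
Let $U_1,\dots,U_l$ be open subsets of $\R^n$ that cover $\mba$. There are nonnegative functions $\theta_i\in\neu$, compactly supported in $U_i$, whose sum is $1$ near $\mba$.
\end{pro}

\begin{proof}
Take nonnegative $f_i\in\cc_0^\infty(U_i)$ whose sum is $1$ near $\mba$, and let $u_i$ be the function $T_\ep\circ h_\ep$ associated with $f_i$. It is nonnegative, it is supported in $\supp f_i$, and $|u_i-f_i|\le6\ep$. For $\ep$ small, $\sum u_i>\frac12$ near $\mba$. Set $\theta_i:=u_i/\omega(\sum_j u_j)$, where $\omega$ is a smooth positive function with $\omega(t)=t$ for $t\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
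The elements of $\neu_Z$ are Lipschitz and vanish on $Z$, so $\neu_Z\subset H_Z$. Conversely, let $f\in\cc_0^\infty(\R^n)$ vanish near $Z$, and let $h_\ep$ be as in \eqref{eq_he}. The functions $T_\ep\circ h_\ep$ belong to $\neu_Z$, tend uniformly to $f$, and have uniformly bounded gradients. These gradients tend to $\nabla f$ at the points of $M$ where $f\ne0$. They vanish where $f=0$, and the gradient of $f_{|M}$ vanishes almost everywhere on that set. By dominated convergence, $T_\ep\circ h_\ep\to f$ in $W^{1,p}(M)$. Hence the closure of $\neu_Z$ is $H_Z$. The other statements follow from Theorems \ref{thm_closure} and \ref{thm_smooth}.
\end{proof}

The class $\cc^{1,1}$ cannot be replaced with $\cc^2$ in Theorem \ref{thm_main} or in Proposition \ref{pro_unity}. This obstruction is due to Valette \cite[Example 4.6]{V}, after Whitney. Here is an explicit variant of his example.

\begin{exa}\label{exa_c2}
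Let $\Omega$ be the set of $(\xi,t)$, where $\xi=(x,y,z)\in(0,\infty)^3$ and $1<t<2$, such that
$$x+y+z<1,\qquad x<y+2z,\qquad z<x+ty.$$
This is a Lipschitz domain, so it is $p$-normal for all $p$. Let $u\in\cc^2(\overline\Omega)$ have a gradient tangent to the faces. The three coordinate faces give $\nabla_\xi u(0,t)=0$. Thus $\nabla_\xi u(\xi,t)=A_t\xi+o(|\xi|)$, with $A_t$ symmetric. The normals $e_1,e_2,e_3$ and $(1,-1,-2)$ to the four fixed faces through $\xi=0$ must be eigenvectors of $A_t$, so $A_t$ is scalar. On the face $z=x+ty$ we then get
$$0=(1,t,-1)\cdot\nabla_\xi u+y\,\pa_tu=y\,\pa_tu(0,t)+o(|\xi|).$$
Hence $u$ is constant on the segment $\{\xi=0\}$. For $p>3$, the trace on this segment is continuous on $W^{1,p}(\Omega)$, so the function $t$ is not a limit of such functions.
\end{exa}

\subsection{Small exponents}
Up to $p=3$, and for all $p$ on curves and surfaces, the capacities disappear from the criterion.

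\begin{cor}\label{cor_3}
Assume that $p\le3$ or $m\le2$. Then $\neu$ is dense in $W^{1,p}(M)$ if and only if, for every $\xo\in\delta M$, at most one connected component of the germ of $N_\xo$ at $\xo$ is $p$-thick. In particular, $\neu$ is dense if $M$ is normal.
\end{cor}

\begin{proof}
Distinct components are $p$-separated, so the condition is necessary. Conversely, consider a slice, with $\xo=0$, that has at most one $p$-thick component. If its dimension is $1$, it is connected. If its dimension is at least $3$, then $p\le3$ and it has no $p$-thick subset. In both cases it is $p$-connected.

Suppose that its dimension is $2$, and that $u$ separates two $p$-thick definable sets $E$ and $F$. Then $p>2$, so $u$ is continuous. We may assume that $E$ and $F$ are open subsets of the $p$-thick component $N'$. For $r$ small, $L_r:=N'\cap\{|x|=r\}$ is a smooth curve that meets $E$ and $F$. It is connected by the local conic structure of definable sets, and its length is $\lesssim r$ by \eqref{eq_crofton}. Hence, for almost every small $r$,
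$$1\le\Big(\int_{L_r}|\nabla u|\Big)^p\lesssim r^{p-1}\int_{L_r}|\nabla u|^p.$$
The coarea formula gives $\int_{N'}|\nabla u|^p=\infty$, a contradiction.
\end{proof}

We now give two cases in which the approximations are $\cc^\infty$ everywhere. If $Z_0$ is open in $\pa M$, we denote by $W^{1,p}(M,Z_0)$ the space of $u\in W^{1,p}(M)$ whose traces on $Z_0$, taken from each local component of $M$, are zero.

\begin{cor}\label{cor_smooth}
\begin{enumerate}[(i)]
\item Let $Z_0$ be a definable open subset of $\pa M$, and let $A\subset\delta M$ be a closed definable set that contains $\Sigma\cup\delta Z_0$, with $\dim A\le m-2$. Stratify $\mba$ so that $A$ and $Z_0\cup A$ are unions of strata, and set
$$p_A:=\inf_{x\in A}\nu(N_x)\ \ge\ m-\dim A.$$
If $M$ is connected at each point of $\Gamma\setminus(Z_0\cup A)$, then $\neu_{Z_0\cup A}\subset\cc^\infty(\R^n)$ is dense in $W^{1,p}(M,Z_0)$ for $p\le p_A$. When $Z_0=\emptyset$, it is not dense for any $p>p_A$.
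\item If $\Sigma$ is finite, then for every $p$ the Neumann regular elements of $\cc^\infty(\mba)$ are dense in $W^{1,p}(M)$ if and only if $M$ is $p$-normal.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The set $Z:=Z_0\cup A$ is closed. Let $p\le p_A$ and $u\in W^{1,p}(M,Z_0)$. At a point of $A$, no sector is $p$-thick, so $u$ is $Z$-admissible there. Let $\xo\in\delta M\setminus A$, and let $\theta$ be a cutoff function with small support, equal to $1$ near $\xo$. The classical density theorems on Lipschitz manifolds with boundary show that $\theta u\in H_Z$, so $u$ is $Z$-admissible at $\xo$. We conclude by Theorem \ref{thm_main}. If $p>p_A$, the slice at some point of $A$ has a $p$-thick sector, and the function $1$ is not $A$-admissible at this point.

(ii) We may assume that $\Sigma\neq\emptyset$. Apply Proposition \ref{pro_unity} to the sets $\R^n\setminus(\Sigma\setminus\{a\})$, $a\in\Sigma$. The resulting functions $\theta_a$ are constant near each point of $\Sigma$, so they are smooth. For $f$ smooth, $f-\sum_a f(a)\theta_a$ vanishes on $\Sigma$. It therefore lies in $H_\Sigma$, which is the closure of $\neu_\Sigma\subset\cc^\infty(\R^n)$. The result follows from Theorem \ref{thm_smooth}.
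\end{proof}

Theorem 4.1 of \cite{V} gives the density in (i) for $p\le m-\dim A$. For a plane domain whose only singularity is a cusp $\{0<y<x^k\}$, with $A=\{0\}$, this bound is $2$, whereas $p_A=k+1$.

\subsection{Intermediate exponents}
Let $\mathcal E(M)$ be the set of $p\in[1,\infty)$ for which $\neu$, or equivalently $\cc^\infty(\mba)$, is not dense in $W^{1,p}(M)$.

\begin{cor}\label{cor_int}
If $M$ is connected at $\hn^{m-1}$-almost every point of $\delta M$, then $\mathcal E(M)$ is a finite union of intervals of the form $(\alpha,\beta)$ or $(\alpha,\beta]$, with $\alpha\ge2$ rational. Otherwise $\mathcal E(M)=[1,\infty)$.
\end{cor}

\begin{proof}
By Section \ref{sect_slices} and Proposition \ref{pro_crit}, it is enough to consider one slice for each stratum. The hypothesis says that the one-dimensional slices are connected, and a disconnected one is not $p$-connected for any $p$. In a slice of dimension at least $2$, let $C$ and $C'$ be sectors such that $\alpha:=\max(\nu(C),\nu(C'))$ is finite, hence rational. The space $W^{1,p}$ decreases as $p$ grows. So the set of $p>\alpha$ for which the two cores are $p$-separated is either empty or an interval with left endpoint $\alpha$. By Proposition \ref{pro_crit}, $\mathcal E(M)$ is the union of these finitely many sets.
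\end{proof}

The right endpoints need not be rational. In the next example, two Lipschitz domains are joined by two necks placed in series.

\begin{exa}\label{exa_gold}
On $G:=\{(z,w):0<z<\frac12,\ z^2<w<z\}$, set
$$\lambda_1:=z^2,\qquad h_1:=z^3w,\qquad\lambda_2:=w^2,\qquad h_2:=zw^5.$$
Then $h_2<h_1$ and $h_i<\lambda_i<w$. Let $\Omega\subset\R^4$ be the interior of the union of the following sets of points $(z,w,x,y)\in G\times\R^2$:
\begin{align*}
D_1&:=\{\lambda_1<x<z,\ 0<y<z\},&R_1&:=\{0\le x\le\lambda_1,\ 0<y<h_1\},\\
D_2&:=\{-z<x<-\lambda_2,\ 0<y<z\},&R_2&:=\{-\lambda_2\le x\le0,\ 0<y<h_2\}.
\end{align*}
We shall show that
$$\mathcal E(\Omega)\cap[1,8]=\Big(4,\frac{7+\sqrt5}2\Big).$$

Away from the origin, $\Omega$ is locally bi-Lipschitz equivalent to a product of two polygons. By Remark \ref{rem_local}, only the origin matters, and we take it as a stratum. For $p\le4$ there is no $p$-thick set, so let $4<p\le8$. We have $\nu(D_i)=4$, and $\nu(R_i)\ge8$ because $\lambda_ih_i\le z^6$. Every $p$-thick set thus has a $p$-thick part in $D_1$ or in $D_2$. As $D_i$ is a Lipschitz domain, every $u\in W^{1,p}(\Omega)$ has a limit at $0$ along $D_i$. Hence $p\in\mathcal E(\Omega)$ if and only if these two limits differ for some $u$. We claim that this happens if and only if
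\begin{equation}\label{eq_kappa}
\int_G\min(\kappa_1,\kappa_2)\,dz\,dw<\infty,\qquad\text{where }\kappa_i:=h_i\lambda_i^{1-p}.
\end{equation}

Suppose that the limits differ. For $(z,w)$ small, the oscillation of $u(z,w,\cdot,\cdot)$ on the fiber of $R_1$ or on that of $R_2$ is bounded below. Rescale this rectangle to the unit square and apply Morrey's inequality. Since $h_i<\lambda_i$, the integral of $|\nabla u|^p$ on the rectangle is $\gtrsim\kappa_i$, for almost every such $(z,w)$. This gives \eqref{eq_kappa}.

Conversely, assume \eqref{eq_kappa} and put $\chi:=\kappa_1/(\kappa_1+\kappa_2)$. Define a locally Lipschitz function by $u:=1$ on $D_1$, $u:=0$ on $D_2$, and
$$u:=1-(1-\chi)\Big(1-\frac x{\lambda_1}\Big)\ \text{ on }R_1,\qquad u:=\chi\Big(1+\frac x{\lambda_2}\Big)\ \text{ on }R_2.$$
We have $|\nabla\chi|\lesssim\chi(1-\chi)/w$ and $\lambda_i<w$. So $|\nabla u|\lesssim(1-\chi)/\lambda_1$ on $R_1$ and $|\nabla u|\lesssim\chi/\lambda_2$ on $R_2$. The integral of $|\nabla u|^p$ on a fiber is therefore $\lesssim(1-\chi)\kappa_1+\chi\kappa_2\le2\min(\kappa_1,\kappa_2)$. Thus $u\in W^{1,p}(\Omega)$, which proves the claim.

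It remains to decide when \eqref{eq_kappa} holds. Write $w=z^s$ with $1<s<2$. Then
$$zw\,\kappa_1=z^{2(3+s-p)},\qquad zw\,\kappa_2=z^{2s(4+\frac1s-p)},\qquad\frac{dz\,dw}{zw}=\log\frac1z\ \frac{dz}z\,ds.$$
The increasing function $3+s$ and the decreasing function $4+\frac1s$ agree at $\tau:=\frac{1+\sqrt5}2$. If $p<3+\tau$, then $zw\min(\kappa_1,\kappa_2)\le z^{2(3+\tau-p)}$ and the integral converges. If $p\ge3+\tau$, then $zw\min(\kappa_1,\kappa_2)\gtrsim1$ on $\{z^\tau<w<2z^\tau\}$ and the integral diverges. Since $3+\tau=\frac{7+\sqrt5}2$, this completes the proof.
\end{exa}

\begin{rem}
\begin{enumerate}
\item The two criteria of \cite{V} are the extreme cases of $p$-normality. For $p\le2$, Corollary \ref{cor_int} shows that it means connectedness at almost every boundary point. For $p$ large it means normality. Indeed, every component of the germ of a slice is then $p$-thick by \eqref{eq_area}, so $p$-normal manifolds are normal. The converse follows from Theorem \ref{thm_smooth} and the density of $\cc^\infty(\mba)$ on normal manifolds for large $p$, proved in \cite{trace}.
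\item We do not give a formula for the right endpoints in Corollary \ref{cor_int}. Nor do we characterize the density of Neumann regular functions of class $\cc^2$ or higher beyond Corollary \ref{cor_smooth}. Example \ref{exa_c2} shows that $p$-normality is not sufficient for it.
\end{enumerate}
\end{rem}

\end{document}
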